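\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\ab}{\mathrm{ab}}
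\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Stark units and elliptic gamma values]{Stark units and elliptic gamma values over dihedral quartic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a quartic field with exactly one complex place and with a quadratic subfield $F$. We prove the integral rank one Stark conjecture for every finite extension of $K$ inside $F^{\ab}$, for sets of places coming from $F$. We then express the smoothed Stark units as complex numbers: the norms to these extensions of the higher elliptic units, which are finite products of values of the multiple elliptic gamma function $G_2$, are algebraic units whose squares obey the expected reciprocity law. As an application, these squares generate $F^{\ab}$ over $K$. The proofs go by quadratic base change from a theorem of Radchenko and Wheeler.
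\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Stark's conjecture \cite{St80} relates first derivatives of partial zeta functions at $s=0$ to units in class fields. Let $M/K$ be a finite abelian extension with group $G$, and let $W$ be the number of roots of unity in $M$. Let $S$ be a finite set of at least three places of $K$, containing the archimedean and the ramified ones. Fix a place $w$ of $M$ above an archimedean place $v$ that splits completely. In Tate's formulation \cite[Chapter IV]{Ta84}, there should be a unit $\eta\in\Oc_M^\times$ such that
\begin{enumerate}
\item[(S1)] $\zeta_S'(0,g)=-W^{-1}\log|g(\eta)|_w$ for all $g\in G$,
\item[(S2)] $\eta$ has absolute value $1$ at all places not above $v$,
\item[(S3)] $M(\eta^{1/W})$ is abelian over $K$.
\end{enumerate}
Here $|\cdot|_w$ is the square of the usual absolute value if $w$ is complex.

Stark proved this over $\Q$ and over imaginary quadratic fields. It is trivial if $K$ has two complex places, and it is known for many multiquadratic extensions \cite{DST03}. Over real quadratic fields, Radchenko and Wheeler recently proved the algebraicity of the numbers $\exp\zeta_S'(0,g)$ \cite{RW1}, and then (S1) and (S2) \cite{RW2}. Over complex cubic fields, R.~Zhang \cite{Zh26} proved (S1)--(S3) for cyclotomic extensions, when $S$ contains the places above all rational primes ramified in $M$.

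When $K$ has exactly one complex place, (S1) says nothing about the argument of $\eta$. Formulas for the complex number $\eta$ were conjectured by Charollois and Darmon \cite{CD08}, by Ren and Sczech \cite{RS09}, and for cubic fields by Bergeron, Charollois and Garc\'ia \cite{BCG23} in terms of the elliptic gamma function. Morain \cite{Mo24,Mo26b} extended the last conjecture to every degree $n=r+2$, using Nishizawa's function \cite{Ni01}
\begin{equation}\label{Gr}
G_r(z;\tau_0,\dots,\tau_r)=\prod_{m_0,\dots,m_r\ge0}\Bigl(1-\e\bigl(-z+\textstyle\sum_j(m_j+1)\tau_j\bigr)\Bigr)\Bigl(1-\e\bigl(z+\textstyle\sum_jm_j\tau_j\bigr)\Bigr)^{(-1)^r},
\end{equation}
where $\e(z)=\exp(2\pi iz)$ and $\Im\tau_j>0$.

Let $\ff\ne\Oc_K$ be a nonzero ideal and $K(\ff)$ its narrow ray class field, embedded in $\C$ above the complex place. By a \emph{smoothing prime} we mean a prime ideal $\fa\nmid\ff$ whose norm $N$ is a prime number $\ge n+2$. Evaluating the elliptic gamma cocycle on the fundamental cycle of the unit group attaches to each narrow ray class $\fb$ a \emph{higher elliptic unit}
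\begin{equation}\label{shape}
u(\fb,\fa)=\prod_{k}\left(\frac{G_r(Nz_k;N\tau_{0,k},\dots,N\tau_{r,k})}{G_r(z_k;\tau_{0,k},\dots,\tau_{r,k})^N}\right)^{\pm1},\qquad z_k,\tau_{j,k}\in K,
\end{equation}
see Definition \ref{def unit}. This finite product is expected to be a unit of $K(\ff)$, which the Artin symbol of $\fc$ sends to $u(\fc\fb,\fa)$. For cyclotomic ray class fields of cubic fields, Zhang \cite{Zh26} found units with the same absolute values. In degree at least $4$, the evidence for algebraicity in \cite{Mo24,Mo26b} is numerical.

We treat quartic fields $K$ with one complex place that contain a quadratic field $F$. Then $F$ is real and the Galois closure of $K$ is dihedral. Write $\iota$ for the nontrivial automorphism of $K/F$. Our results cover the infinite tower $F^{\ab}/K$, which includes all cyclotomic extensions of $K$.

\begin{theorem}[Stark's conjecture]\label{thm stark}
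Let $K/F$ be as above and let $M\supset K$ be a finite abelian extension of $F$. Let $S_F$ be a finite set of places of $F$ containing the archimedean places, the places ramified in $M/F$, and at least one finite place. Let $S$ be the set of places of $K$ above $S_F$. Then there is a unit $\eta\in\Oc_M^\times$ satisfying {\rm(S1)}, {\rm(S2)} and {\rm(S3)} at the complex place of $K$.
\end{theorem}

For $M\subset K(\ff)$, denote by $g_\fb\in G$ the Artin symbol of $\fb$. The expected norms to $M$ of the higher elliptic units are
\begin{equation}\label{ug}
u_g(\fa)=\prod_{\fb:\ g_\fb=g}u(\fb,\fa),\qquad g\in G,
\end{equation}
where $\fb$ runs over narrow ray classes modulo $\ff$.

\begin{theorem}[Algebraicity and reciprocity]\label{thm elliptic}
Keep the notation of Theorem \ref{thm stark}. Let $\ff=\iota\ff$ be an ideal whose prime divisors are the finite places in $S$, with $M\subset K(\ff)$. Let $\fa\nmid W$ be a smoothing prime. Then $u_1(\fa)^2$ is a unit of $M$, and
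\[
g\bigl(u_1(\fa)^2\bigr)=u_g(\fa)^2\quad(g\in G),\qquad u_1(\fa)^{2W}=\eta^{2(g_\fa-N)}.
\]
\end{theorem}

\begin{corollary}\label{cor generation}
As $M$, $\ff$ and $\fa$ vary, the numbers $u_1(\fa)^2$ generate $F^{\ab}$ over $K$.
\end{corollary}

In particular, we obtain products of values of $G_2$ at points of $K$ that are algebraic of arbitrarily large degree. The statement about arguments behind Theorem \ref{thm elliptic} holds in every even degree and needs no case of Stark's conjecture.

\begin{theorem}\label{thm phase}
Let $K$ be a field of degree $n\ge4$ with exactly one complex place, quadratic over a totally real field $F$. Suppose that $\ff=\iota\ff$ and that $K\subset M\subset K(\ff)$ with $M/F$ abelian. For every smoothing prime $\fa$ there is a root of unity $\zeta\in M$ such that
\[
u_g(\fa)\big/\,\overline{u_g(\fa)}=g(\zeta)\qquad\text{for all }g\in G.
\]
\end{theorem}

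\begin{remark}\label{rem scope}
Theorems \ref{thm stark} and \ref{thm elliptic} rely on the recent preprint \cite{RW2}, in the form stated as Theorem \ref{thm RW}. For the algebraicity of $u_g(\fa)$ alone, \cite{RW1} suffices. Morain's recipe includes a specific choice of base points and orientations, designed to keep the product \eqref{shape} short. We do not compare normalizations with it term by term, and all our statements refer to Definition \ref{def unit}.
\end{remark}

\subsection*{Proof Strategy}
An $L$-function of $M/K$ with a simple zero at $s=0$ is the product of two $L$-functions over $F$. One of them has a simple zero, and the other has an algebraic value. So $\eta$ should be a Stark unit over $F$ raised to a quarter of a Stickelberger element. The two independent complex conjugations in $\Gal(M/F)$ supply the divisibility by $4$, and (S3) follows from the integrality theorem of Cassou-Nogu\`es and Deligne--Ribet. Base change arguments of this kind appear in \cite{Ha98,Po02,Zh26}.

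Theorem \ref{thm elliptic} needs two general properties of $u(\fb,\fa)$: it does not depend on the cycle, and its absolute value is given by a Kronecker limit formula. For $n=3$ these are due to \cite{Zh26} and \cite{BCG23} respectively. In higher degree, cocycle relations are proved in \cite{Mo26a} and the limit formula is part of the conjecture in \cite{Mo26b}. We include proofs of both properties for arbitrary cycles. The first uses Sczech's rational cocycle \cite{Sc93}. The second deforms the cycle to Hecke's integral of a kernel weighted by a logarithm, a device related to the deformed theta integrals of Charollois and Li \cite{CL20}.

It remains to find the argument. Complex conjugation acts on $K$ as $\iota$, so it changes $u_g(\fa)$ into $u_g(\iota\fa)$. We compare these two numbers by smoothing both at a third prime $\fc$. Their quotient turns out to transform under $g_\fc$ by raising to the power $\Nm\fc$, and Chebotarev's theorem forces it to be a root of unity in $M$.

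\subsection*{Outlook and generalization}
We do not settle the conjectures for the whole ray class field. The characters of $K$ that are not fixed by $\iota$ are outside the scope of our method, and we obtain the reciprocity law for $u_g(\fa)$ only after squaring. On the other hand, the proofs of Theorems \ref{thm stark} and \ref{thm elliptic} work for any totally real $F\ne\Q$ over which (S1) and (S2) are known.

Section \ref{sec prelim} defines the higher elliptic units. Their independence of the cycle is proved in Section \ref{sec fourier}, and the limit formula in Section \ref{sec hecke}. Section \ref{sec stark} carries out the base change for Stark units, and Section \ref{sec values} does so for elliptic gamma values.

\section{Preliminaries}\label{sec prelim}

\subsection{Fields with one complex place}
Let $K$ have degree $n=r+2\ge4$, a complex embedding $\sigma$, and real embeddings $\sigma_1,\dots,\sigma_r$. They identify $V=K\otimes\R$ with $\C\times\R^r$. We write $x=(\sigma(x),x_\R)$ and $|x|^2=|\sigma(x)|^2+|x_\R|^2$. Determinants on $V$ are taken in the coordinates $(\Re\sigma,\Im\sigma,\sigma_1,\dots,\sigma_r)$.

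Let $e_1,\dots,e_r$ be the standard basis of $P=\ker\sigma\subset V$. For a nonzero linear form $a:K\to\Q$ put $a_\R=(a(e_1),\dots,a(e_r))$. No entry of $a_\R$ vanishes, since $a=\mathrm{Tr}(\alpha\,\cdot)$ gives $a(e_i)=\sigma_i(\alpha)$.

The group
\[
T=\{t=(t_0,t_\R)\in\R_{>0}\times\R_{>0}^r:\ t_0^2t_1\cdots t_r=1\}
\]
acts on $V$ by multiplication. The coordinates $\log(t_i/t_0)$ identify it with $\R^r$ and orient it. Let $\Gamma$ be the group of units congruent to $1$ modulo $\ff$ and positive at all real places. The map $\varepsilon\mapsto(|\sigma(\varepsilon)|,\varepsilon_\R)$ embeds $\Gamma$ as a lattice in $T$.

\subsection{Partial zeta functions}
For an integral ideal $\fb$ prime to $\ff$, let $\varphi_\fb$ be the characteristic function of $1+\ff\fb^{-1}$. It is $\Gamma$-invariant and vanishes at $0$. Given a smoothing prime $\fa$, we put
\[
L=\ff\fb^{-1},\qquad L'=\fa^{-1}L,\qquad \varphi=\varphi_{\fb,\fa}=\varphi_{\fa\fb}-N\varphi_\fb .
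\]
With $\psi$ running over the nontrivial characters of $L'/L\cong\Z/N\Z$, we have
\begin{equation}\label{psi}
\varphi(x)=-\sum_\psi\psi(x-1),\qquad x\in1+L'.
\end{equation}
A $\Q$-line $\ell\subset K$ is called \emph{good} if $\ell\cap L'\not\subset L$, and a vector is good if it spans a good line. The function $\varphi$ has mean zero on every coset of a good line. If a subspace of $K$ contains a good vector, then the good vectors are Zariski dense in it.

Write $\zeta(s,\fb)$ for the partial zeta function of the narrow ray class of $\fb$.

\begin{lemma}\label{lem zeta}
The function $Z(s)=\sum_{x\in K^\times/\Gamma}\varphi(x)\sgn(\Nm x)|\Nm x|^{-s}$ satisfies $Z(0)=0$ and
\[
Z'(0)=2^r\bigl(\zeta'(0,\fa\fb)-N\zeta'(0,\fb)\bigr).
\]
\end{lemma}
\begin{proof}
For $\varsigma\in\{\pm1\}^r$, let $\mathfrak s_\varsigma$ be the class of the principal ideals $(x)$ with $x\equiv1$ modulo $\ff$ and signature $\varsigma$. Let $\sgn\varsigma$ be the product of the entries. The series attached to $\varphi_\fb$ equals $\Nm\fb^s\sum_\varsigma\sgn\varsigma\cdot\zeta(s,\fb\mathfrak s_\varsigma)$.

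Every $L$-function modulo $\ff$ vanishes at $0$, to order at least $2$ unless its character is odd at all real places. Hence $\zeta(0,\fb\mathfrak s_\varsigma)=0$ and $\zeta'(0,\fb\mathfrak s_\varsigma)=\sgn\varsigma\cdot\zeta'(0,\fb)$. The same holds for $\fa\fb$.
\end{proof}

\subsection{Higher elliptic units}
The following construction is that of \cite{FHRZ08,BCG23,Mo26a}, written for a general triangulation. Points on the walls of cones are assigned by an infinitesimal shift along a coordinate axis, an idea of Colmez, see \cite{CDG15}.

\begin{definition}
A \emph{cycle} consists of a vector $e\in\{\pm e_1,\dots,\pm e_r\}$, a $\Gamma$-invariant linear triangulation of $T\cong\R^r$, and a linear form $a_p:K\to\Q$ for each vertex $p$, with $a_{\varepsilon p}(x)=a_p(\varepsilon x)$ for $\varepsilon\in\Gamma$. For each $r$-simplex $\Delta=(p_0,\dots,p_r)$ we require the following of the forms $a_j=a_{p_j}$.
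\begin{enumerate}
\item[(C1)] They are linearly independent, so their common kernel is a line $\ell_\Delta$.
\item[(C2)] Any $r$ of the vectors $a_{j,\R}$ are linearly independent.
\end{enumerate}
The cycle is \emph{good} for $(\fb,\fa)$ if all the lines $\ell_\Delta$ are good.
\end{definition}

The standard example starts from a basis $\varepsilon_1,\dots,\varepsilon_r$ of $\Gamma$ and a single form $a$. Its simplices are the translates of $(1,\varepsilon_{\rho(1)},\varepsilon_{\rho(1)}\varepsilon_{\rho(2)},\dots)$, where $\rho$ is a permutation.

\begin{lemma}\label{lem exist}
Let $\fa$ and $\fc$ be smoothing primes of different norms, and let $\mathcal B$ be a finite set of integral ideals prime to $\ff$. There is a cycle that is good for $(\fb,\fa)$ and $(\fb,\fc)$ for all $\fb\in\mathcal B$, with all $a_{p,\R}$ in a prescribed orthant.
\end{lemma}
\begin{proof}
Take a triangulation in which no two vertices of a simplex are $\Gamma$-equivalent. The factor $K_\fa\cong\Q_N$ of $K\otimes\Q_N$ is a $\Gamma$-stable line. A generic equivariant choice of $N$-adic forms vanishing on it satisfies (C1), and then every simplex cuts out this line. Rational lines that are $N$-adically close to it are good for all $(\fb,\fa)$. Make the same choice for $\fc$. At infinity, choose generic forms in the given orthant, so that (C2) holds. Now apply weak approximation at one vertex of each orbit.
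\end{proof}

Fix a cycle. For $x\in K$, let $s_p(x)$ be the sign of $a_p(x+\delta e)$ for small $\delta>0$. Then $s_{\varepsilon p}(x)=s_p(\varepsilon x)$. For a positively oriented simplex $\Delta=(p_0,\dots,p_r)$, let $c_\Delta(x)\in\{0,\pm1\}$ be the degree over $0$ of the affine map
\[
\Delta\to\R^r,\qquad p_j\mapsto s_{p_j}(x)\,a_{j,\R}.
\]
By (C2), this map has no zero on $\partial\Delta$.

To describe $c_\Delta$, take $0\ne\gamma\in\ell_\Delta\cap L$ and put $z(x)=\sigma(x)/\sigma(\gamma)$. A linear relation among the $a_{j,\R}$ gives a nonzero form on $V$ that vanishes on $P$ and on $\gamma$. Therefore
\begin{equation}\label{mu}
\Im z=\sum_j\mu_ja_j,\qquad\mu_j\in\R^\times.
\end{equation}
The function $c_\Delta$ is supported on the two cones
\[
C^\pm=\{x:\ \pm\mu_js_{p_j}(x)>0\text{ for all }j\}.
\]
It equals a sign $\kappa$ on $C^+$ and $(-1)^r\kappa$ on $C^-$. On $C^\pm$ we have $\pm\Im z(x)=\sum_j|\mu_ja_j(x)|$, which is positive because $z(x)=z(x+\delta e)$. In particular, the closures of $C^\pm$ meet $P$ only in $0$.

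\begin{definition}\label{def unit}
For a cycle that is good for $(\fb,\fa)$, we put
\[
G_\Delta(\varphi)=\prod_{\pm}\ \prod_{x\in C^\pm/\Z\gamma}\bigl(1-\e(\pm z(x))\bigr)^{c_\Delta(x)\varphi(x)},\qquad
u(\fb,\fa)=\prod_{\Delta\bmod\Gamma}G_\Delta(\varphi).
\]
\end{definition}

The product $G_\Delta(\varphi)$ converges absolutely, is multiplicative in $\varphi$, and does not depend on the period $\gamma$. Choose $w_0,\dots,w_r\in L$ with $a_i(w_j)=0$ for $i\ne j$ and $\mu_ja_j(w_j)>0$. Then $\tau_j=z(w_j)$ lies in the upper half plane. Let
\begin{equation}\label{box}
B=\Bigl\{x\in K:\ x+\delta e\in\R\gamma+\textstyle\sum_j(0,1)w_j\text{ for small }\delta>0\Bigr\}.
\end{equation}
The cone $C^+$ is tiled by the sets $B+\sum m_jw_j$, and $C^-$ by the sets $B-\sum(m_j+1)w_j$, with $m_j\ge0$. If $\gamma$ generates $\ell_\Delta\cap L$, then $L'=L+\Z\gamma/N$, and \eqref{Gr} gives
\[
G_\Delta(\varphi)=\prod_{x\in(B\cap(1+L))/\Z\gamma}\left(\frac{G_r(Nz(x);N\tau_0,\dots,N\tau_r)}{G_r(z(x);\tau_0,\dots,\tau_r)^N}\right)^{(-1)^r\kappa}.
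\]
So $u(\fb,\fa)$ has the shape \eqref{shape}.

\section{Fourier expansions and change of cycle}\label{sec fourier}
Here we express $\log G_\Delta$ as a Fourier series whose coefficients are rational functions. Identities between these functions then show that $u(\fb,\fa)$ does not depend on the cycle.

\subsection{Fourier expansions}
Fix $\varphi=\varphi_{\fb,\fa}$ and $e$. The periodic measure on $V$ with mass $\varphi(x)$ at $x$ has an expansion $\sum_y\widehat\varphi(y)\e(-y(X))\,dX$, where $y$ runs over a lattice of rational linear forms. By \eqref{psi}, we have $y(\gamma)\ne0$ whenever $\widehat\varphi(y)\neq0$ and $\gamma$ is good.

For a bounded function $R$ on the support of $\widehat\varphi$, consider the distribution
\[
D_R(X)=(2\pi i)^{-n}\sum_y\widehat\varphi(y)R(y)\e(-y(X)).
\]
We call $R$ \emph{regular} if, for all small $\delta>0$, $D_R$ is continuous near $-\delta e$ and its value there is independent of $\delta$. We denote this value by $\langle R\rangle$. It is linear in $R$. It is $\Gamma$-invariant, because $\Gamma$ preserves $\varphi$ and the ray through $e$.

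For $b_1,\dots,b_n\in K\otimes\C$, Sczech's cocycle \cite{Sc93} is
\[
[b_1,\dots,b_n](y)=\frac{\det(b_1,\dots,b_n)}{y(b_1)\cdots y(b_n)}.
\]
It is alternating and unchanged by rescaling the $b_i$. Call $w,\gamma\in K^\times$ \emph{transverse} if $\sigma(w/\gamma)\notin\R$, and in that case put $w^\gamma=w\otimes1-\gamma\otimes\sigma(w/\gamma)$. For $\gamma$ good and $w_0,\dots,w_r$ transverse to $\gamma$, define
\[
[\gamma;w_0,\dots,w_r]=[\gamma,w_0^\gamma,\dots,w_r^\gamma].
\]
Its denominators are bounded away from zero on the support of $\widehat\varphi$.

\begin{lemma}\label{lem fourier}
\begin{enumerate}
\item If $v_1,\dots,v_n$ are good, then $[v_1,\dots,v_n]$ is regular and $\langle[v_1,\dots,v_n]\rangle\in\Z$.
\item Every $[\gamma;w_0,\dots,w_r]$ is regular.
\item For the vectors attached above to a simplex $\Delta$ of a good cycle,
\[
G_\Delta(\varphi)=\e\bigl(-\langle[\gamma;w_0,\dots,w_r]\rangle\bigr).
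\]
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that the determinants are nonzero. We use the expansion
\begin{equation}\label{kron}
\sum_{k\in\Z}\frac{\e(k\theta)}{k-\alpha}=\frac{2\pi i\,\e(\alpha\theta)}{1-\e(\alpha)},\qquad0<\theta<1,\quad\alpha\in\C\setminus\Z.
\end{equation}

(1) Scale the $v_i$ to lie in $L'\setminus L$. Insert \eqref{psi} and apply \eqref{kron} in each coordinate. Near $-\delta e$, the distribution is the constant
\[
-\sgn\det(v_1,\dots,v_n)\sum_x\sum_\psi\frac{\psi(x-1)}{\prod_i(1-\psi(v_i))},
\]
where $x$ runs over the finitely many points of $1+L'$ with $x+\delta e\in\sum_i(0,1)v_i$. The inner sum is the trace to $\Q$ of an element of $(1-\zeta_N)^{-n}\Z[\zeta_N]$. As $n\le N-2$, this element lies in the inverse different, so its trace is an integer. This is the integrality argument of \cite{CN79,Da08}.

(2) Scale $\gamma$ and the $w_j$ to lie in $L$, with $\tau_j=\sigma(w_j/\gamma)$ in the upper half plane. Put $\kappa'=\sgn\det(\gamma,w_0,\dots,w_r)$. With $m=y(\gamma)$ and $k_j=y(w_j)$, the denominator is $m\prod_j(k_j-m\tau_j)$. Summing over the $k_j$ by \eqref{kron}, we find for $X$ near $-\delta e$ that
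\[
2\pi i\,D_R(X)=\kappa'\sum_{x\in B/\Z\gamma}\varphi(x)\sum_{m\ne0}\frac{\e(m\,z(x-X))}{m\prod_j(1-\e(m\tau_j))},
\]
with $B$ as in \eqref{box}. The series converges locally uniformly, since $0<\Im z(x-X)<\sum_j\Im\tau_j$. Its value at $-\delta e$ is independent of $\delta$, since $z(e)=0$.

(3) Expand the denominators in geometric series. The terms with $m>0$ give $-\sum\log(1-\e(z+\sum m_j\tau_j))$. Those with $m<0$ give $-(-1)^r\sum\log(1-\e(-z+\sum(m_j+1)\tau_j))$. So the claim amounts to $\kappa=\kappa'$.

Put $a_j'=\mu_ja_j$. Since $\sum_ja'_{j,\R}=0$, the degree on $C^+$ is $\kappa=\sgn\det(a'_{1,\R},\dots,a'_{r,\R})$. This is also the orientation of the basis $(\Re z,\Im z,a_1',\dots,a_r')$ of the dual of $V$. By \eqref{mu}, we may replace $\Im z$ by $a_0'$. The resulting basis pairs with $(\gamma,w_0,\dots,w_r)$ by a triangular matrix with positive diagonal. Hence $\kappa=\kappa'$.
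\end{proof}

Two identities between these functions will be used. Extend $[\gamma;\cdot\,]$ linearly to chains of $(r+1)$-tuples of vectors transverse to $\gamma$. All the vectors $w^\gamma$ lie in one complex subspace of dimension $r+1$. Applying $y$ to Cramer's relation among $r+2$ of them shows that $[\gamma;\cdot\,]$ vanishes on boundaries. Every closed chain is the boundary of a cone, so
\begin{equation}\label{cocycle}
[\gamma;\Xi]\text{ depends only on }\partial\Xi.
\end{equation}
Next, let $v_1,\dots,v_n$ be good and pairwise transverse. Then
\begin{equation}\label{narukawa}
[v_1,\dots,v_n]=\sum_{i=1}^n(-1)^{i-1}[v_i;v_1,\dots,\widehat{v_i},\dots,v_n].
\end{equation}
Indeed, with $\alpha_j=y(v_j)/\sigma(v_j)$ this is the partial fraction identity
\[
\prod_j\alpha_j^{-1}=\sum_i\alpha_i^{-1}\prod_{j\ne i}(\alpha_j-\alpha_i)^{-1}.
\]
By Lemma \ref{lem fourier}, \eqref{narukawa} is a smoothed form of Narukawa's modular equation \cite{Na04}.

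\subsection{Change of cycle}

\begin{proposition}\label{prop indep}
The number $u(\fb,\fa)\in\C^\times$ does not depend on the good cycle.
\end{proposition}
\begin{proof}
We keep $e$ fixed until the last step. By a \emph{marking} of a $\Gamma$-invariant triangulation we mean a choice of good vectors $v_p$ at its vertices, with $v_{\varepsilon p}=\varepsilon^{-1}v_p$, such that adjacent vectors are transverse.

Consider a marked triangulation of $T$. The oriented link $\Lk(p)$ of a vertex is a closed chain of $r$-tuples of vectors transverse to $v_p$. Put $R_p=[v_p;\Xi]$ for any chain $\Xi$ with $\partial\Xi=\Lk(p)$, which makes sense by \eqref{cocycle}, and set
\[
\Lambda=\sum_{p\bmod\Gamma}\langle R_p\rangle .
\]

\emph{Step 1: $\Lambda$ modulo $\Z$ is independent of the marked triangulation.}
Given two of them, extend the triangulations $\Gamma$-equivariantly to $T\times[0,1]$, and subdivide barycentrically away from the boundary. Every edge not contained in the boundary then has an interior endpoint, and its two endpoints are inequivalent under $\Gamma$. Transversality to a given vector fails only on a proper subspace of $K$. So we can extend the markings to the interior, one orbit at a time.

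Sum \eqref{narukawa} over the $(r+1)$-simplices modulo $\Gamma$ and apply $\langle\cdot\rangle$. The left side is an integer by Lemma \ref{lem fourier}(1). On the right side, a vertex $p$ contributes $\langle[v_p;\Xi_p]\rangle$, where $\Xi_p$ is its link in $T\times[0,1]$. For interior $p$ the chain $\Xi_p$ is closed, so the contribution is zero. For boundary $p$ it is $\pm\langle R_p\rangle$, with opposite signs at the two ends.

\emph{Step 2: every good cycle yields a marked triangulation with $u(\fb,\fa)=\e(\pm\Lambda)$, the sign depending only on $r$.}
For a simplex $\Sigma$ of the cycle, let $K_\Sigma$ be the common kernel of the forms at its vertices. It has dimension $r+1-\dim\Sigma$ and contains a good line. Mark the barycentric subdivision by good vectors $v_\Sigma\in K_\Sigma$, chosen equivariantly in order of decreasing dimension. Transversality can be achieved, because by (C2) the set $\sigma(K_\Sigma)$ spans $\C$ over $\R$ when $\dim\Sigma<r$.

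Suppose that $k=r-\dim\Sigma\ge1$. Each simplex in the link of the barycenter of $\Sigma$ has $k$ vertices marked in $K_\Sigma$. Take for $\Xi$ the cone over this link from a further vector of $K_\Sigma$ transverse to $v_\Sigma$. Every determinant in $[v_\Sigma;\Xi]$ then involves $k+2$ vectors of a space of dimension $k+1$. So $R_\Sigma=0$.

Now let $\Sigma=\Delta=(p_0,\dots,p_r)$ and $\gamma=v_\Delta$. For a nonempty proper subset $J\subset\{0,\dots,r\}$, let $w_J$ be the vector marking the face $\{p_j:j\notin J\}$. The vectors $w_j=w_{\{j\}}$ are those of Lemma \ref{lem fourier}(3), up to scaling and multiples of $\gamma$. Moreover, $w_J$ lies in the span of $\gamma$ and the $w_j$ with $j\in J$.

Up to a sign depending only on $r$, the link is the barycentric subdivision of $\partial(w_0,\dots,w_r)$, with $w_J$ as the barycenter of the face $J$. It differs from $\partial(w_0,\dots,w_r)$ by the boundary of the usual subdivision homotopy. Each simplex of that homotopy is carried by a proper face, so its determinant vanishes. Hence $R_\Delta=\pm[\gamma;w_0,\dots,w_r]$, and Lemma \ref{lem fourier}(3) completes this step.

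\emph{Step 3: change of $e$.}
If $e$ and $e'$ lie on different axes, Lemma \ref{lem exist} gives a good cycle whose forms are positive on both. The two choices then define the same signs $s_p$, hence the same product. As $r\ge2$, this connects all choices of $e$.
\end{proof}

\begin{corollary}\label{cor smoothing}
The number $u(\fb,\fa)$ depends only on $\fa$ and the narrow ray class of $\fb$. For smoothing primes $\fa$ and $\fc$ of different norms,
\begin{equation}\label{double}
\frac{u(\fc\fb,\fa)}{u(\fb,\fa)^{\Nm\fc}}=\frac{u(\fa\fb,\fc)}{u(\fb,\fc)^{\Nm\fa}}.
\end{equation}
\end{corollary}
\begin{proof}
Let $\alpha\equiv1$ modulo $\ff$ be positive at all real places, with $\alpha\fb$ integral. Then $\varphi_{\alpha\fb,\fa}(x)=\varphi_{\fb,\fa}(\alpha x)$. The forms $a_p(\alpha\,\cdot)$ give a good cycle for $(\alpha\fb,\fa)$ with the same product. For \eqref{double}, evaluate the identity
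\[
\varphi_{\fc\fb,\fa}-\Nm\fc\cdot\varphi_{\fb,\fa}=\varphi_{\fa\fb,\fc}-\Nm\fa\cdot\varphi_{\fb,\fc}
\]
on a cycle that is good for all four terms, which exists by Lemma \ref{lem exist}.
\end{proof}

\section{Hecke's integral and the limit formula}\label{sec hecke}
We fix $\varphi=\varphi_{\fb,\fa}$ and a good cycle, and compute $|u(\fb,\fa)|$.

\subsection{Regularized sums}
Let $\mathcal P$ be the span of the functions $fh$ on $K^\times$ of the following form. The factor $f$ is bounded and invariant under translation by some good line. The factor $h$ is smooth on $V\setminus\{0\}$, and for each $k$ its derivatives of order $k$ are $O(|x|^{-k}\log|x|)$ as $|x|\to\infty$.

\begin{lemma}\label{lem reg}
For $\Phi\in\mathcal P$ and a Schwartz function $\rho$ on $V$ with $\rho(0)=1$, the limit
\[
\Reg(\Phi)=\lim_{\delta\to0}\sum_{x}\varphi(x)\Phi(x)\rho(\delta x)
\]
exists and is independent of $\rho$. The functional $\Reg$ is $\Gamma$-invariant, and $\Reg(fh)=0$ if $h$ is constant.
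\end{lemma}
\begin{proof}
Let $\gamma\in L'\setminus L$ lie on the good line attached to $f$, and put $\nabla h(x)=h(x)-h(x-\gamma)$. By \eqref{psi} and summation by parts, the sum for $\Phi=fh$ equals
\[
-\sum_\psi(1-\psi(\gamma))^{-k}\sum_{x\in1+L'}\psi(x-1)f(x)\,\nabla^k\bigl(h\cdot\rho(\delta\,\cdot)\bigr)(x)
\]
for every $k$. The last factor is $O((1+|x|)^{1-k})$, uniformly for $0<\delta\le1$. For $k=n+2$, dominated convergence lets us replace $\rho(\delta\,\cdot)$ by $1$ in the limit. Invariance under $\Gamma$ follows from the independence of $\rho$.
\end{proof}

The bounds are uniform when $h$ and $\rho$ vary smoothly over a compact set of parameters. So the limit commutes with integration over such parameters.

\begin{lemma}\label{lem line}
The function $c_\Delta\log|\sigma|$ lies in $\mathcal P$, and $\Reg(c_\Delta\log|\sigma|)=\log|G_\Delta(\varphi)|$.
\end{lemma}
\begin{proof}
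The function $c_\Delta$ is invariant under $\ell_\Delta$ and vanishes on a conical neighbourhood of $P\setminus\{0\}$. So we may multiply $\log|\sigma|$ by a homogeneous cutoff, which proves the first claim.

By the proof of Lemma \ref{lem reg}, the limit may be taken on each coset of $\ell_\Delta$ separately. Apply Poisson summation on a coset contained in $C^\pm$. The zero frequency drops out, because $\varphi$ has mean zero. At a frequency $m\ne0$, the Fourier transform of $X\mapsto\log|X+iY|$ is $-\exp(-2\pi|mY|)/(2|m|)$. So the coset contributes $\sum_{x\bmod\gamma}\varphi(x)\log|1-\e(\pm z(x))|$.
\end{proof}

\subsection{Deformation to Hecke's integral}

\begin{proposition}\label{prop limit}
We have $\log|u(\fb,\fa)|^2=N\zeta'(0,\fb)-\zeta'(0,\fa\fb)$.
\end{proposition}
\begin{proof}
Let $\beta$ be the solid angle $(r-1)$-form on $\R^r$ of total mass $1$, multiplied by a radial cutoff that vanishes near $0$ and equals $1$ outside the ball of radius $1/4$. Then $\omega=d\beta$ is supported in that ball. Put $H(x)=\log(|\sigma(x)|/|x|)$.

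\emph{Step 1: the deformation.}
Let $\lambda_p$ be the barycentric coordinates of the triangulation. For $x\in K^\times$, define two maps $T\to\R^r$ by
\[
\xi_x^0(t)=\frac{(tx)_\R}{|tx|},\qquad\xi_x^1(t)=A\sum_p\lambda_p(t)\,s_p(x)\,\frac{a_{p,\R}}{t_\R},
\]
where division by $t_\R$ is componentwise and $A>0$ is a constant.

On an $r$-simplex $\Delta$, the map $\xi^1_x$ depends on $x$ only through the signs $s_j=s_{p_j}(x)$. It has no zero on $\partial\Delta$. It has no zero on $\Delta$ unless the signs are those of $C^+$ or $C^-$. We choose $A$ so large that $|\xi_x^1|\ge1$ in both of these situations. On $T\times[0,1]$ put
\[
\xi_x(t,\nu)=(1-\nu)\xi_x^0(t)+\nu\xi_x^1(t),\qquad
\Omega_x=d\bigl(H(tx)\,\xi_x^*\beta\bigr)=H(tx)\,\xi_x^*\omega+dH(tx)\wedge\xi_x^*\beta .
\]
The pullback of $\Omega_x$ by $t\mapsto\varepsilon t$ is $\Omega_{\varepsilon x}$.

We claim that $x\mapsto\int_\Sigma\Omega_x$ lies in $\mathcal P$ for each $r$-dimensional face $\Sigma$ of $\Delta\times[0,1]$. The set of $x$ with given signs $s_j$ is invariant under $\ell_\Delta$. For fixed signs, $\xi_x$ and $dH(tx)=d\log t_0-d\log|tx|$ are smooth in $x\in V\setminus\{0\}$ and homogeneous of degree $0$. The only singular factor is $H(tx)$, along $P$. So it suffices to show that $\xi_x^*\omega$ vanishes near each $x\in P\setminus\{0\}$ satisfying $s_ja_j(x)\ge0$ for all $j$.

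For such $x$ we have $|\xi_x^0|=1$ and
\[
\xi_x^0\cdot\xi_x^1=A\sum_j\lambda_{p_j}(t)\,|a_j(x)|/|tx|\ge0 .
\]
The signs are not those of $C^\pm$, so $|\xi_x^1|\ge1$. Thus $|\xi_x|^2\ge(1-\nu)^2+\nu^2\ge1/2$, which proves the claim.

Apply Stokes' theorem on $\Delta\times[0,1]$, apply $\Reg$, and sum over $\Delta$ modulo $\Gamma$. The lateral faces cancel in pairs by $\Gamma$-invariance. We obtain
\begin{equation}\label{stokes}
\sum_\Delta\Reg\int_{\Delta\times\{1\}}\Omega_x=\sum_\Delta\Reg\int_{\Delta\times\{0\}}\Omega_x .
\end{equation}

\emph{Step 2: the end $\nu=1$.}
Dividing by $t_\R$ does not change the degree, so $\int_{\partial\Delta}(\xi_x^1)^*\beta=c_\Delta(x)$. Therefore
\[
\int_{\Delta\times\{1\}}\Omega_x=c_\Delta(x)\log|\sigma(x)|+\int_{\partial\Delta}\log t_0\,(\xi_x^1)^*\beta-\int_{\partial\Delta}\log|tx|\,(\xi_x^1)^*\beta .
\]
The second term depends only on the signs, so $\Reg$ kills it. The third term is equivariant, and each face of $\Delta$ contributes an element of $\mathcal P$. So these terms cancel in the sum over $\Delta$. By Lemma \ref{lem line}, the left side of \eqref{stokes} is $\log|u(\fb,\fa)|$.

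\emph{Step 3: the end $\nu=0$.}
Here $\Omega_x=\Phi(tx)\,d^\times t$ for an invariant volume form $d^\times t$ on $T$. The function $\Phi$ is smooth on $V\setminus\{0\}$ and homogeneous of degree $0$. It depends on $\sigma(x)$ only through $|\sigma(x)|$. It is odd in each real coordinate, because reflections change the sign of $\beta$. By Lemma \ref{lem reg}, the right side of \eqref{stokes} is the limit as $\delta\to0$ of Hecke's integral
\[
\theta(\delta)=\int_{T/\Gamma}\sum_x\varphi(x)\Phi(tx)\exp(-\delta|tx|^2)\,d^\times t .
\]
This limit equals the limit as $s\to0^+$ of the Mellin transform $\int_0^\infty\theta(\delta)\delta^{ns/2}\,d\delta/\delta$ divided by Euler's gamma function at $ns/2$. Unfolding for large $\Re s$ and continuing analytically to $\Re s>0$, we find that this quotient is $Z(s)I(s)$, where
\[
I(s)=\int_T\Phi(t)|t|^{-ns}\,d^\times t .
\]

The map $t\mapsto y=t_\R/|t|$ is an orientation preserving diffeomorphism from $T$ onto the positive part $U$ of the open unit ball. In these coordinates $H=\frac12\log(1-|y|^2)$ and $|t|^{-n}=\exp(2H)\,y_1\cdots y_r$. Hence
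\[
I(s)=\int_U\exp(2sH)(y_1\cdots y_r)^s\,(H\omega+dH\wedge\beta).
\]
At the boundary sphere $H$ tends to $-\infty$, and the positive orthant has solid angle $2^{-r}$. So $sI(s)\to-2^{-r-1}$ as $s\to0^+$. We conclude that $\log|u(\fb,\fa)|=-2^{-r-1}Z'(0)$, and Lemma \ref{lem zeta} gives the formula.
\end{proof}

\section{Base change of Stark units}\label{sec stark}
From now on, $K$ is quadratic over a totally real field $F\ne\Q$. The following result is our input over $F$. We use the formulation of (S1) and (S2) in \cite[Section 1]{Zh26}, where the result is also recorded.

\begin{theorem}[Radchenko--Wheeler \cite{RW1,RW2}]\label{thm RW}
Let $F$ be real quadratic, and let $E/F$ be a finite abelian extension in which a real place $v_1$ splits completely. Fix a real embedding of $E$ above $v_1$. Let $S_F$ be a finite set of at least three places, containing the archimedean and the ramified ones. Then there is $\varepsilon\in\Oc_E^\times$, of absolute value $1$ at all places not above $v_1$, such that
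\[
\zeta'_{S_F}(0,g)=-\tfrac12\log|g(\varepsilon)|,\qquad g\in\Gal(E/F).
\]
\end{theorem}

Let $M$, $S_F$ and $S$ be as in Theorem \ref{thm stark}, but with $F$ of any degree. Embed $M$ in $\C$ by an extension of $\sigma$. Let $c_1\in\Gal(M/F)$ be the resulting complex conjugation, and $v_1$ the place of $F$ below it. Since $c_1$ acts on $K$ as $\iota$, we have $\Gal(M/F)=G\times\langle c_1\rangle$. The field $E=M\cap\R$ has Galois group $G$ over $F$, and $v_1$ splits completely in it. Denote by $J\subset\Z[G]$ the annihilator of the roots of unity in $M$.

\begin{proposition}\label{prop base change}
Suppose that {\rm(S1)} and {\rm(S2)} hold for $(E/F,S_F)$ at $v_1$. Then there is a $G$-homomorphism $J\to\Oc_E^\times$, $j\mapsto\eta_j$, such that $\eta=\eta_W$ satisfies {\rm(S1)}, {\rm(S2)} and {\rm(S3)} for $(M/K,S)$.
\end{proposition}
\begin{proof}
Let $c_2\in G$ be the complex conjugation at a second real place of $F$. If $c_2=1$, then three places in $S$ split completely in $M/K$. All $\zeta_S'(0,g)$ vanish in this case, and we take $\eta_j=1$.

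Assume that $c_2\ne1$. Put $\Theta_{M/K}(s)=\sum_{g\in G}\zeta_S(s,g)g^{-1}$, and define $\Theta_{M/F}(s)$ in the same way using $S_F$. Let $\Theta^\pm(s)\in\C[G]$ be the image of $\Theta_{M/F}(s)$ under $c_1\mapsto\pm1$. Every character of $G$ induces to the sum of its two extensions, so $\Theta_{M/K}=\Theta^+\Theta^-$.

Put $\mathcal L(x)=\sum_{g\in G}\log|g(x)|\,g^{-1}$ for $x\in M^\times$. This map is $G$-linear. We have $\Theta^+=\Theta_{E/F}$, which vanishes at $0$ and by assumption has derivative $-\frac12\mathcal L(\varepsilon)$ there, for a unit $\varepsilon\in E$. Hence
\begin{equation}\label{factor}
\Theta_{M/K}'(0)=-\tfrac12\,\Theta^-(0)\,\mathcal L(\varepsilon).
\end{equation}
By (S2) we have $c_2(\varepsilon)=\varepsilon^{-1}$. So $\varepsilon^x$ is defined for $x$ in the ring $\Z[G]_-=\Z[G]/(1+c_2)$.

An $L$-function over $F$ vanishes at $0$ unless its character is totally odd. Therefore the rational element $\Theta_{M/F}(0)$ is killed by $1+c_1$ and by $1+c_2$, and
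\[
\Theta_{M/F}(0)=(1-c_1)(1-c_2)\,\vartheta
\]
for a unique $\vartheta\in\Z[G]_-\otimes\Q$. The image of $\Theta^-(0)$ in this ring is $4\vartheta$.

By the theorem of Cassou-Nogu\`es and Deligne--Ribet \cite{CN79,DR80}, the product of $\Theta_{M/F}(0)$ with any annihilator of the roots of unity in $M$ has integer coefficients. Because $c_1$ and $c_2$ generate a group of order $4$, the coefficients of $(1-c_1)(1-c_2)x$ are, up to sign, those of $x$ in a basis of coset representatives for $G/\langle c_2\rangle$. It follows that $J\vartheta\subset\Z[G]_-$. We define $\eta_j=\varepsilon^{j\vartheta}$.

Now \eqref{factor} reads $\Theta'_{M/K}(0)=-\frac2W\mathcal L(\eta)$, which is (S1) at a complex place. Property (S2) is inherited from $\varepsilon$.

For (S3) we argue as in \cite[Chapter IV, Proposition 1.2]{Ta84}. Let $\xi^W=\eta$. Given $g\in\Gal(\overline K/K)$, choose an integer $n_g$ such that $g$ acts on the roots of unity in $M$ by the $n_g$-th power. Then $\xi^{g-n_g}$ is $\eta_{g-n_g}$ times a root of unity in $M$. Hence $M(\xi)/K$ is Galois. Applying $g'-n_{g'}$ kills that root of unity and gives $\eta_{(g'-n_{g'})(g-n_g)}$. This expression is symmetric in $g$ and $g'$, so $g'g(\xi)=gg'(\xi)$.
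\end{proof}

\begin{proof}[Proof of Theorem \ref{thm stark}]
The hypothesis of Proposition \ref{prop base change} holds by Theorem \ref{thm RW}.
\end{proof}

\section{Base change of elliptic gamma values}\label{sec values}

\subsection{The argument}
We have $\sigma\circ\iota=\overline\sigma$. Suppose that $\ff=\iota\ff$, so that $\Gamma$ is stable under $\iota$.

\begin{lemma}\label{lem conj}
We have $\overline{u(\fb,\fa)}=u(\iota\fb,\iota\fa)$.
\end{lemma}
\begin{proof}
Take a good cycle for $(\fb,\fa)$ with $e=e_1$ and all $a_p(e_i)>0$. The automorphism $\iota$ permutes the real coordinates of $V$ and of $T$. Transporting the triangulation and the forms by $\iota$ gives a good cycle for $(\iota\fb,\iota\fa)$. In both cycles, a point on a wall receives the sign $+1$.

The permutation changes the orientations of $T$ and of $\R^r$ by the same sign, so $c_{\iota\Delta}(\iota x)=c_\Delta(x)$. Also $\varphi_{\iota\fb,\iota\fa}(\iota x)=\varphi_{\fb,\fa}(x)$ and $\sigma(\iota x)/\sigma(\iota\gamma)=\overline{z(x)}$. Thus each factor $1-\e(\pm z(x))$ in Definition \ref{def unit} is replaced by its complex conjugate $1-\e(\mp\overline{z(x)})$, with the same exponent. Proposition \ref{prop indep} now gives the claim.
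\end{proof}

\begin{proof}[Proof of Theorem \ref{thm phase}]
Since $M/F$ is abelian, $g_{\iota\fb}=g_\fb$ for all $\fb$. By Lemma \ref{lem conj}, the quotient in the theorem is
\[
q_g=u_g(\fa)/u_g(\iota\fa).
\]
Let $\fc$ be a smoothing prime with $\Nm\fc\nmid NW$. Multiplying \eqref{double} over the classes with $g_\fb=g$ gives
\[
u_{g_\fc g}(\fa)\,u_g(\fa)^{-\Nm\fc}=u_{g_\fa g}(\fc)\,u_g(\fc)^{-N}.
\]
The right side does not change when $\fa$ is replaced by $\iota\fa$. Therefore
\begin{equation}\label{q}
q_{g_\fc g}=q_g^{\Nm\fc}.
\end{equation}

The admissible $\fc$ are all but finitely many of the primes of degree one. Taking $\fc$ split completely in $M$, we see that $q_1$ is a root of unity. If $m$ is its order, then $\Nm\fc\equiv1$ modulo $m$ for all these $\fc$, so they split completely in $K(q_1)$. By Chebotarev's theorem, $q_1\in M$.

For any admissible $\fc$, equation \eqref{q} now says that $q_{g_\fc}=g_\fc(q_1)$. Every element of $G$ is of the form $g_\fc$, so the theorem holds with $\zeta=q_1$.
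\end{proof}

\subsection{The reciprocity law}

\begin{proof}[Proof of Theorem \ref{thm elliptic}]
Since $\fa\nmid W$, we have $g_\fa-N\in J$. Put $\alpha=\eta_{g_\fa-N}\in\Oc_E^\times$, so that $\alpha^W=\eta^{g_\fa-N}$. By Proposition \ref{prop limit} and (S1),
\[
\log|u_g(\fa)|^2=N\zeta_S'(0,g)-\zeta_S'(0,g_\fa g)=2\log|g(\alpha)| .
\]
The number $g(\alpha)$ is real, so $|u_g(\fa)|^2=g(\alpha^2)$. Multiplying by the identity of Theorem \ref{thm phase}, we get
\[
u_g(\fa)^2=g(\zeta\alpha^2)\qquad\text{for all }g\in G.
\]
As $\zeta^W=1$, all the assertions follow.
\end{proof}

To justify Remark \ref{rem scope}, note that the factorization $\Theta_{M/K}=\Theta^+\Theta^-$ writes $\log|u_g(\fa)|$ as a rational combination of the derivatives at $0$ of the partial zeta functions of $E/F$. Together with Theorem \ref{thm phase}, the algebraicity of their exponentials \cite{RW1} shows that $u_g(\fa)$ is algebraic.

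\begin{proof}[Proof of Corollary \ref{cor generation}]
Call a character $\chi$ of $\Gal(F^{\ab}/K)$ \emph{full} if it is odd at both real places and ramified at every prime dividing $2\,\mathrm{disc}(K)$. Let $M/K$ be the cyclic extension cut out by a full character $\chi$, and let $\ff$ be its conductor. Then $\ff=\iota\ff$, and its prime divisors are exactly the primes of $K$ above those ramified in $M/F$. So Theorem \ref{thm elliptic} applies.

The complex place is the only place in $S$ that splits completely in $M$. Hence $\chi(\Theta'_{M/K}(0))\ne0$. Since $\chi(g_\fa)\ne N$, also $\chi(\mathcal L(u_1(\fa)^2))\ne0$. If $g\in G$ fixes $u_1(\fa)^2$, it follows that $\chi(g)=1$, so $g=1$. Thus $M=K(u_1(\fa)^2)$.

It remains to see that the full characters generate all characters of $\Gal(F^{\ab}/K)$. Both real places of $K$ lie above the same place of $F$, so any such character $\chi$ has the same parity at both. Let $\chi_0$ be the composition of the norm with an odd Dirichlet character whose conductor is divisible by a sufficiently high power of $2\,\mathrm{disc}(K)$. Then $\chi_0$ is full, and so is one of $\chi\chi_0$ and $\chi\chi_0^2$.
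\end{proof}

\begin{thebibliography}{FHRZ08}

\bibitem[BCG23]{BCG23} N.~Bergeron, P.~Charollois and L.~E.~Garc\'ia, \emph{Elliptic units for complex cubic fields}, arXiv:2311.04110.

\bibitem[CN79]{CN79} P.~Cassou-Nogu\`es, \emph{Valeurs aux entiers n\'egatifs des fonctions z\^eta et fonctions z\^eta $p$-adiques}, Invent. Math. 51 (1979).

\bibitem[CD08]{CD08} P.~Charollois and H.~Darmon, \emph{Arguments des unit\'es de Stark et p\'eriodes de s\'eries d'Eisenstein}, Algebra Number Theory 2 (2008).

\bibitem[CDG15]{CDG15} P.~Charollois, S.~Dasgupta and M.~Greenberg, \emph{Integral Eisenstein cocycles on $\mathrm{GL}_n$, II: Shintani's method}, Comment. Math. Helv. 90 (2015).

\bibitem[CL20]{CL20} P.~Charollois and Y.~Li, \emph{Harmonic Maass forms associated to real quadratic fields}, J. Eur. Math. Soc. 22 (2020).

\bibitem[Da08]{Da08} S.~Dasgupta, \emph{Shintani zeta functions and Gross--Stark units for totally real fields}, Duke Math. J. 143 (2008).

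\bibitem[DR80]{DR80} P.~Deligne and K.~Ribet, \emph{Values of abelian $L$-functions at negative integers over totally real fields}, Invent. Math. 59 (1980).

\bibitem[DST03]{DST03} D.~Dummit, J.~Sands and B.~Tangedal, \emph{Stark's conjecture in multi-quadratic extensions, revisited}, J. Th\'eor. Nombres Bordeaux 15 (2003).

\bibitem[FHRZ08]{FHRZ08} G.~Felder, A.~Henriques, C.~Rossi and C.~Zhu, \emph{A gerbe for the elliptic gamma function}, Duke Math. J. 141 (2008).

\bibitem[Ha98]{Ha98} D.~Hayes, \emph{Base change for the conjecture of Brumer--Stark}, J. Reine Angew. Math. 497 (1998).

\bibitem[Mo24]{Mo24} P.~L.~L.~Morain, \emph{Elliptic units above fields with exactly one complex place}, arXiv:2406.06094.

\bibitem[Mo26a]{Mo26a} P.~L.~L.~Morain, \emph{Geometric families of multiple elliptic Gamma functions and arithmetic applications, II}, arXiv:2602.06561.

\bibitem[Mo26b]{Mo26b} P.~L.~L.~Morain, \emph{Geometric families of multiple elliptic Gamma functions and arithmetic applications, III}, arXiv:2610.12169.

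\bibitem[Na04]{Na04} A.~Narukawa, \emph{The modular properties and the integral representations of the multiple elliptic gamma functions}, Adv. Math. 189 (2004).

\bibitem[Ni01]{Ni01} M.~Nishizawa, \emph{An elliptic analogue of the multiple gamma function}, J. Phys. A 34 (2001).

\bibitem[Po02]{Po02} C.~Popescu, \emph{Base change for Stark-type conjectures ``over $\Z$''}, J. Reine Angew. Math. 542 (2002).

\bibitem[RW1]{RW1} D.~Radchenko and C.~Wheeler, \emph{Real quadratic fields and finite quantum dilogarithms I}, arXiv:2609.21892.

\bibitem[RW2]{RW2} D.~Radchenko and C.~Wheeler, sequel to \cite{RW1}, preprint, 2026; cited as reported in \cite[Section 1]{Zh26}.

\bibitem[RS09]{RS09} T.~Ren and R.~Sczech, \emph{A refinement of Stark's conjecture over complex cubic number fields}, J. Number Theory 129 (2009).

\bibitem[Sc93]{Sc93} R.~Sczech, \emph{Eisenstein group cocycles for $\mathrm{GL}_n$ and values of $L$-functions}, Invent. Math. 113 (1993).

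\bibitem[St80]{St80} H.~M.~Stark, \emph{$L$-functions at $s=1$. IV. First derivatives at $s=0$}, Adv. Math. 35 (1980).

\bibitem[Ta84]{Ta84} J.~Tate, \emph{Les conjectures de Stark sur les fonctions $L$ d'Artin en $s=0$}, Progr. Math. 47, Birkh\"auser, 1984.

\bibitem[Zh26]{Zh26} R.~Zhang, \emph{Stark units and cyclotomic Iwasawa theory over complex cubic fields}, arXiv:2611.33349.

\end{thebibliography}
\end{document}
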